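\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\FS}{\mathfrak S}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\rk}{\mathbf R}
\newcommand{\M}[1]{M_{\langle #1\rangle}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\sk}{\operatorname{sk}}

\title[Symmetric decompositions and skew polynomials]{Symmetric rank decompositions of matrix multiplication and the exponent of skew polynomial multiplication}
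\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballard, Ikenmeyer, Landsberg and Ryder proposed looking for rank decompositions of the matrix multiplication tensor $\M n$ that are invariant under $\BZ_{n+1}\times\BZ_3$. We prove that this restriction costs nothing in the exponent: there are such decompositions with $n^{\omega+o(1)}$ terms. They come from an algorithm that multiplies skew polynomials of degree $d$, over any algebra with an automorphism, in $O(d^{\omega-1+\ep})$ operations. The exponent $\omega-1$ is optimal, and it is the one conjectured by Caruso and Le~Borgne.

We also attain $\omega$ with polycyclic groups of small length and with Pauli groups, and we show that every finite group, in its regular representation, preserves a decomposition of subcubic size. Invariance under $\FS_{n+1}$ forces cubic size.
\end{abstract}
\maketitle

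\section{Introduction}

This paper concerns the price of imposing symmetry on a rank decomposition of the matrix multiplication tensor $\M n$, the trilinear form $(X,Y,Z)\mapsto\trace(XYZ)$ on $n\times n$ matrices. A \emph{rank decomposition} writes $\M n$ as a sum of products of three linear forms, one in each of $X,Y,Z$. The \emph{rank} $\rk(\M n)$ is the least possible number of terms, and the \emph{exponent} $\omega$ is the infimum of the $w$ with $\rk(\M n)=O(n^w)$. It is now known that $\omega\le 9/4$ over every field \cite{OAI,ABZ}.

The tensor $\M n$ is preserved by simultaneous conjugation of the three matrices and by the group $\BZ_3$ that permutes them cyclically. For a finite group $\G$ of such symmetries, let $\rk_\G(\M n)$ be the least size of a decomposition whose terms are permuted by $\G$. Invariant decompositions have been studied in \cite{Bur1,Bur2,CILO,GM,BILR}, in the hope of finding new algorithms. Two families of groups have been put forward for general $n$. Ballard, Ikenmeyer, Landsberg and Ryder \cite{BILR} found a $23$-term decomposition of $\M3$ with symmetry $\BZ_4\times\BZ_3$, and proposed $\BZ_{n+1}\times\BZ_3$. Grochow and Moore \cite{GM} constructed decompositions with $n^3-n+1$ terms from the symmetric group $\FS_{n+1}$. Averaging a fast algorithm over either group gives nothing useful, since it multiplies the number of terms by the order of the group.

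We determine the exponent for both families:
\begin{equation}\label{eq:main}
\rk_{\BZ_{n+1}\times\BZ_3}(\M n)=n^{\omega+o(1)},\qquad
\rk_{\FS_{n+1}}(\M n)=\Theta(n^3)
\end{equation}
(Theorem \ref{thm:cyclic} and Corollary \ref{cor:sym}). Thus the first framework loses nothing in the exponent, whatever the value of $\omega$, and the second cannot give $\omega<3$ through the growth of its decompositions.

The first equality follows from a result in computer algebra. Let $R$ be an algebra with an automorphism $\s$, and let $R[\tau;\s]$ be the ring of \emph{skew polynomials}, in which $\tau f=\s(f)\tau$ for $f\in R$. When $R$ is a finite field and $\s$ is the Frobenius, the product in this ring is composition of linearized polynomials, the basic operation for Gabidulin codes and Drinfeld modules. We prove (Theorem \ref{thm:skew}) that two skew polynomials of degree less than $d$ can be multiplied with
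\begin{equation}\label{eq:skew}
O(d^{\,\omega-1+\ep})
\end{equation}
operations in $R$, counting applications of powers of $\s$, and that $\omega-1$ cannot be lowered. In particular $O(d^{5/4+\ep})$ operations suffice.

For general $(R,\s)$, the best earlier algorithm we know is that of Puchinger and Wachter-Zeh \cite{PW}. It has exponent $(\omega+1)/2$, or slightly less with rectangular matrix multiplication; the bounds in \cite{ABZ} make it $25/16$. For a cyclic field extension of degree $r\ge d$, Caruso and Le~Borgne \cite{CLB} gave an algorithm using $\tilde O(d^{\omega-2}r^2)$ operations in the ground field, and conjectured that $\tilde O(d^{\omega-1}r)$ is possible. Chen and Ye \cite{CY} proved a matching lower bound and reached the conjectured bound in three special cases. Corollary \ref{cor:CLB} gives it, up to the factor $d^\ep$, whenever the extension has fast arithmetic. This includes all finite fields.

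Our results are asymptotic and their constants are large. They give no new bound on $\omega$ or on $\rk(\M 3)$.

In \S\ref{sec:ex} we illustrate the construction. We prove \eqref{eq:skew} in \S\ref{sec:skew}, and in \S\ref{sec:sym} we explain how algorithms for crossed products yield invariant decompositions. In \S\ref{sec:various} we prove \eqref{eq:main} and treat polycyclic groups, arbitrary finite groups and Pauli groups.

\subsection*{Why can symmetry be free?}
A recursive algorithm cuts a matrix into blocks, and a shift of the indices moves the cuts. To restore invariance one can run the algorithm for each of the $q$ positions of the cuts, which wastes a factor $q$. We feed different inputs to the $q$ runs, in such a way that they return $q^{1-o(1)}$ independent products. The recursion needs many independent products, so almost nothing is lost.

The embedding of skew polynomials in a matrix ring that we use is the classical splitting of a cyclic algebra. Isolating independent products with a progression-free set is due to Coppersmith and Winograd \cite{CW}. Paying for an auxiliary algebra and recovering the cost as a direct sum was suggested by the untwisting lemma of \cite{OAI}, as formulated by Li \cite{Li}; we do not use that lemma. Equivariant bilinear complexity was studied for finite fields by Couveignes and Ezome \cite{CE}.

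\subsection*{Notation and conventions}
$K$ is any field in \S\S\ref{sec:ex}--\ref{sec:skew}, and $K=\BC$ afterwards. Algebras are associative and unital, and need not be commutative. $\BZ_q$ is the cyclic group of order $q$, and $K^\Omega$ is the algebra of functions on a finite set $\Omega$. $\M{a,b,c}$ is the tensor of the product of an $a\times b$ matrix by a $b\times c$ matrix. We use the standard inequalities $2\le\omega<3$ and $\rk(\M n)\ge n^\omega$ \cite[Ch.~15]{BCS}. The notation $\tilde O$ hides logarithmic factors.

A subset $S$ of an abelian group is \emph{progression-free} if $m_1+m_2=2m$ with $m_1,m_2,m\in S$ forces $m_1=m_2=m$. Behrend's theorem \cite{Beh}, applied to the integers in $[0,q/2)$, shows that $\BZ_q$ has a progression-free subset of size $q^{1-o(1)}$.

\section{Examples}\label{sec:ex}

\subsection{Matrices as skew polynomials}\label{sec:diag}
The product in $R[\tau;\s]$ is
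\begin{equation}\label{eq:prod}
\Big(\sum_i a_i\tau^i\Big)\Big(\sum_j b_j\tau^j\Big)=\sum_{i,j}a_i\,\s^i(b_j)\,\tau^{i+j}.
\end{equation}
Take $R=K^{\BZ_d}$ with $\s(f)(x)=f(x+1)$, and let $f\tau^i$ act on $R$ by $v\mapsto f\s^i(v)$. Its matrix has the values of $f$ on the $i$-th wrapped diagonal. This defines a homomorphism $R[\tau;\s]\to\Mat_d$ that is bijective on polynomials of degree less than $d$.

One product in $R$ consists of $d$ scalar products, which the shift permutes. The $d^2$ products in \eqref{eq:prod} are the $d^2$ orbits of the standard decomposition of $\M d$.

\subsection{Two skew products from one product of $3\times3$ matrices}
Let $(R,\s)$ be arbitrary and put $t=\tau^3$. For $a=a_0+a_1\tau+a_2\tau^2$ set
\[
\Phi(a)=\begin{pmatrix}
a_0&a_1&a_2\\
\s(a_2)t&\s(a_0)&\s(a_1)\\
\s^2(a_1)t&\s^2(a_2)t&\s^2(a_0)
\end{pmatrix}.
\]
This extends to a homomorphism from $R[\tau;\s]$ to matrices over $R[t;\s^3]$. The matrix is redundant, since each row determines $a$. Let $\zeta$ be a primitive cube root of unity and $D=\operatorname{diag}(1,\zeta,\zeta^2)$. Then
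\[
\big(\Phi(a)+D\Phi(a')\big)\big(\Phi(b)+\Phi(b')D\big)
=\Phi(ab)+\big[\Phi(ab')D+D\Phi(a'b)\big]+D\Phi(a'b')D.
\]
Along each wrapped diagonal the three summands carry the factors $1$, $\zeta^x$ and $\zeta^{2x}$, where $x$ is the row. A Fourier transform along the diagonals therefore separates them, and we recover both $ab$ and $a'b'$.

\section{Multiplication of skew polynomials}\label{sec:skew}

\subsection{Schemes}
Let $R$ be a $K$-algebra and $\s$ a $K$-algebra automorphism of $R$. A \emph{linear step} computes $u+v$, or $\lambda u$ with $\lambda\in K$, or $\s^j(u)$ with $j\in\BZ$, from elements $u,v\in R$ already computed.

A \emph{scheme} for multiplying $a$ by $b$ is a straight-line program with three phases. The first applies linear steps to the coefficients of $a$, and separately to those of $b$. The second forms products $uv$ in $R$, with $u$ obtained from $a$ and $v$ from $b$. The third applies linear steps to these products and outputs the coefficients of $ab$. The same program must be correct for every $(R,\s)$ over $K$. Let $\sk(d)$ be the least number of products in a scheme for polynomials of degree less than $d$.

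\begin{theorem}\label{thm:skew}
For every field $K$ and every $\ep>0$ there is a constant $C$ with the following property. For every $d\ge1$ there is a scheme for multiplying skew polynomials of degree less than $d$ that has at most $Cd^{\omega-1+\ep}$ linear steps and products in total, and uses $O(\log 2d)$ distinct powers of $\s$. Moreover $\sk(d)\ge d^{\omega-1}$.
\end{theorem}

\subsection{One step of the recursion}

\begin{lemma}\label{lem:step}
Suppose that $K$ contains a primitive $q$-th root of unity $\zeta$, that $\M q$ has a decomposition with $\rho$ terms over $K$, and that $S\subset\BZ_q$ is progression-free. Let $e\ge1$, and for $m\in S$ let $a^{(m)},b^{(m)}\in R[\tau;\s]$ have degree at most $qe$.

Then the $|S|$ products $a^{(m)}b^{(m)}$ can be computed from $\rho$ products of polynomials of degree at most $e$ in $R[t;\s^q]$. The left factors are obtained from the $a^{(m)}$, the right factors from the $b^{(m)}$, and the results from the $\rho$ products. This takes $O_{q,\rho}(e)$ linear steps, which involve $\s^j$ only for $|j|<q$.
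\end{lemma}

\begin{proof}
Work in the skew Laurent ring $R[\tau^{\pm1};\s]$, and identify $R[t;\s^q]$ with the subring generated by $R$ and $t=\tau^q$. For $a=\sum a_i\tau^i$ and $c\in\BZ_q$, let $a_{[c]}$ be the sum of the terms with $i\equiv c\pmod q$. Define a $q\times q$ matrix by
\[
\Phi(a)_{xy}=\tau^x\,a_{[y-x]}\,\tau^{-y}=\sum_{i\equiv y-x}\s^x(a_i)\,\tau^{x+i-y},\qquad 0\le x,y<q.
\]
Since $(ab)_{[z-x]}=\sum_y a_{[y-x]}b_{[z-y]}$, we have $\Phi(a)\Phi(b)=\Phi(ab)$. If $0\le i\le qe$, the exponent $x+i-y$ is a multiple of $q$ strictly between $-q$ and $qe+q$. So when $\deg a\le qe$, the entries of $\Phi(a)$ lie in $R[t;\s^q]$ and have degree at most $e$ in $t$.

Let $D=\operatorname{diag}(1,\zeta,\dots,\zeta^{q-1})$, and form
\[
A=\sum_{m\in S}D^m\,\Phi(a^{(m)}),\qquad B=\sum_{m\in S}\Phi(b^{(m)})\,D^m .
\]
A rank decomposition of $\M q$ multiplies matrices over any $K$-algebra. It thus computes $AB$ from $\rho$ products, each of a $K$-linear combination of entries of $A$ by a $K$-linear combination of entries of $B$. These factors have degree at most $e$.

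Scalars are central, so
\[
\tau^{-x}(AB)_{xy}\tau^{y}=\sum_{m_1,m_2\in S}\zeta^{m_1x+m_2y}\,\big(a^{(m_1)}b^{(m_2)}\big)_{[y-x]} .
\]
Fix $m\in S$ and $c\in\BZ_q$. Multiply this identity by $\zeta^{-m(x+y)}$ and sum over the $q$ pairs $(x,y)$ with $y-x\equiv c$. The term indexed by $(m_1,m_2)$ acquires the coefficient
\[
\zeta^{(m_2-m)c}\sum_{x=0}^{q-1}\zeta^{(m_1+m_2-2m)x}.
\]
As $S$ is progression-free, this is $q$ if $m_1=m_2=m$ and $0$ otherwise. The existence of $\zeta$ implies that $q\ne0$ in $K$, so
\begin{equation}\label{eq:decode}
\big(a^{(m)}b^{(m)}\big)_{[c]}=\frac1q\sum_{y-x\equiv c}\zeta^{-m(x+y)}\,\tau^{-x}(AB)_{xy}\tau^y .
\end{equation}

The map $P\mapsto\tau^{-x}P\tau^y$ applies $\s^{-x}$ to each coefficient of $P$ and relabels the coefficients. Hence forming $A$ and $B$, taking the linear combinations, and evaluating \eqref{eq:decode} all consist of $O_{q,\rho}(e)$ linear steps of the stated kind.
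\end{proof}

\subsection{Proof of Theorem \ref{thm:skew}}
Choose a prime $q$, different from the characteristic of $K$, so large that
\[
\rho:=\rk(\M q)\le q^{\omega+\ep/3},\qquad 2<q^{\ep/3},
\]
and that $\BZ_q$ has a progression-free subset of size $h\ge q^{1-\ep/3}$. Put $\kappa=\lceil\rho/h\rceil$. Then $\kappa\le 2q^{\omega-1+2\ep/3}$, and since $\omega\ge2$,
\begin{equation}\label{eq:kappa}
\max(\kappa,q)<q^{\omega-1+\ep}.
\end{equation}

Assume first that $K$ contains a primitive $q$-th root of unity. We construct by induction on $k$ a scheme that computes $h$ independent products of polynomials of degree at most $q^k$. Let $T_k$ be its total number of steps. For $k=0$ use \eqref{eq:prod}.

For $k\ge1$, Lemma \ref{lem:step} reduces the task to $\rho$ products of degree at most $q^{k-1}$ over $(R,\s^q)$. Divide these into $\kappa$ batches of size $h$, padding with zeros, and apply the scheme for $k-1$ to each batch. Powers of $\s^q$ are powers of $\s$, and the three phases are kept, so the result is a scheme. It satisfies $T_k\le\kappa T_{k-1}+O(q^k)$, with a constant independent of $k$. By \eqref{eq:kappa},
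\[
T_k=O\big((k+1)\max(\kappa,q)^k\big)=O\big(q^{k(\omega-1+\ep)}\big).
\]
The only powers used are $\s^{jq^u}$ with $|j|<q$ and $0\le u\le k$. Given $d$, take the least $k$ with $q^k\ge d$. Then $q^k<qd$, which gives the upper bound.

For general $K$, let $K'=K(\zeta)$ with $\zeta$ a primitive $q$-th root of unity, and fix a $K$-basis of $K'$ containing $1$. Run the scheme just constructed on $(R\ot_KK',\s\ot1)$, writing elements in this basis. Each linear step becomes $O_q(1)$ linear steps over $R$. Each product becomes at most $q^2$ products in $R$ followed by $O_q(1)$ linear steps. Only the constant $C$ changes.

For the lower bound, apply any scheme to the pair $(K^{\BZ_d},\s)$ of \S\ref{sec:diag}. Linear steps are $K$-linear and each product in $R$ is $d$ scalar products. Hence $d^\omega\le\rk(\M d)\le d\cdot\sk(d)$.\qed

\begin{corollary}\label{cor:CLB}
Let $L/K$ be an extension of degree $r$ with a $K$-automorphism $\s$. Suppose that $L$ is represented so that a sum, a product, and an application of a power of $\s$ each cost $\tilde O(r)$ operations in $K$. Then two elements of $L[\tau;\s]$ of degree less than $d$ can be multiplied with $\tilde O(d^{\omega-1+\ep}r)$ operations in $K$.
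\end{corollary}

This is immediate from Theorem \ref{thm:skew}. Every extension of finite fields has such a representation, by Couveignes and Lercier \cite{CL}.

\section{Invariant decompositions and crossed products}\label{sec:sym}

\subsection{Invariant decompositions}\label{sec:inv}
From now on $K=\BC$. Suppose that a tensor is the sum of a finite family of tensors of rank at most one, and that $\G$ permutes the family. Adding up the members that lie on a common line and dropping zeros gives an invariant decomposition that is no larger. So we may allow repeated and zero terms.

Two operations will be used. First, if $\G'\subset\G$ has index $k$, averaging over the cosets gives
\begin{equation}\label{eq:index}
\rk_\G(\M n)\le k\,\rk_{\G'}(\M n).
\end{equation}
Second, let $U$ be a subrepresentation of a representation $U'$ of $\G$. A choice of invariant complement embeds $\operatorname{End}(U)$ in $\operatorname{End}(U')$ equivariantly, preserving products and traces. Hence an invariant decomposition for $U'$ restricts to one for $U$.

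Let $\G$ act by automorphisms on algebras $B$ and $B'$. Write $B\le B'$ if there are $\G$-equivariant linear maps $\alpha,\beta:B\to B'$ and $\gamma:B'\to B$ such that
\[
ab=\gamma\big(\alpha(a)\beta(b)\big)\qquad\text{for all }a,b\in B.
\]
This relation is transitive, and it is preserved on tensoring both sides with a third algebra on which $\G$ acts.

\begin{lemma}\label{lem:omega}
Let $\G$ act on $\Mat_n$ by conjugation, and let $\Omega$ be a finite $\G$-set. If $\Mat_n\le\BC^\Omega$, then $\rk_\G(\M n)\le|\Omega|$.
\end{lemma}

\begin{proof}
Let $e_x\in\BC^\Omega$ be the indicator function of $x$. Then $\trace(abc)=\sum_{x\in\Omega}t_x(a,b,c)$, where
\[
t_x(a,b,c)=\alpha(a)(x)\cdot\beta(b)(x)\cdot\trace(\gamma(e_x)c).
\]
Equivariance gives $t_x(ga,gb,gc)=t_{g^{-1}x}(a,b,c)$, so $\G$ permutes the $t_x$.
\end{proof}

\subsection{Crossed products}
Let a finite group $\G$ act on an algebra $R$. The \emph{crossed product} $R\rtimes\G$ consists of the sums $\sum_{g\in\G}f_g\,g$ with $f_g\in R$, multiplied by the rule $gf=g(f)g$. We identify it with $R^{|\G|}$ through the coefficients $f_g$.

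Call a map $R^a\to R^b$ \emph{admissible} if it is given by a matrix over the group algebra $\BC[\G]$ that does not depend on $R$. Compositions of admissible maps are admissible. So are the extraction of coefficients in $R\rtimes\G$, and left and right multiplication by an element of $\G$.

Let $s(\G)$ be the least $s$ for which there are admissible maps $\alpha,\beta:R\rtimes\G\to R^s$ and $\gamma:R^s\to R\rtimes\G$ with $ab=\gamma(\alpha(a)\beta(b))$ for every $R$. Here $R^s$ has the coordinatewise product. Define $s(\G;a,b,c)$ in the same way for the product of an $a\times b$ matrix by a $b\times c$ matrix over $R\rtimes\G$.

\begin{proposition}\label{prop:dict}
Let $\G$ have order $n$ and act on $\BC^n$ by its regular representation. Then $\rk_\G(\M n)\le n\,s(\G)$.
\end{proposition}

\begin{proof}
Take $R=\BC^\G$ with $g(f)(x)=f(g^{-1}x)$, and let $fg$ act on $R$ by $v\mapsto f\cdot g(v)$. The elements $e_xg$ act as the $n^2$ matrix units, so $R\rtimes\G\cong\Mat_n$.

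The right translations $r_h(f)(x)=f(xh)$ form the regular representation of a second copy of $\G$. They are automorphisms of $R$ that commute with the first action. Consequently $r_h(fg)r_h^{-1}=r_h(f)g$, that is, conjugation by $r_h$ acts on $R\rtimes\G$ coefficient by coefficient. It therefore commutes with all admissible maps.

For the second action we thus have $\Mat_n\le R^{s(\G)}=\BC^\Omega$, where $\Omega$ is a union of $s(\G)$ free orbits. Apply Lemma \ref{lem:omega}.
\end{proof}

\begin{lemma}\label{lem:cyc}
If $N$ is normal in $\G$ and $\G/N$ is cyclic of order $m$, then $s(\G)\le\sk(m)\,s(N)$.
\end{lemma}

\begin{proof}
Let $g\in\G$ map to a generator of $\G/N$. Conjugation by $g$ is an automorphism $\s$ of $R_1=R\rtimes N$, and its powers are admissible. The homomorphism $R_1[\tau;\s]\to R\rtimes\G$ sending $\tau$ to $g$ is admissible on polynomials of any bounded degree. On those of degree less than $m$ it is a bijection that only relabels coefficients.

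Lift the two factors to such polynomials, multiply them by a scheme with $\sk(m)$ products in $R_1$, and map the result back. Each product in $R_1$ costs $s(N)$ products in $R$, and all other steps are admissible.
\end{proof}

\begin{lemma}\label{lem:sub}
If $H\subset\G$ has index $m$, then $s(\G;a,b,c)$ is at most both $s(H;ma,mb,c)$ and $s(H;a,mb,mc)$.
\end{lemma}

\begin{proof}
Choose coset representatives with $R\rtimes\G=\bigoplus_{i=1}^m g_i(R\rtimes H)$. For $u,v\in R\rtimes\G$ write $ug_j=\sum_ig_iu_{ij}$ and $v=\sum_jg_jv_j$, with $u_{ij},v_j\in R\rtimes H$. Then $uv=\sum_ig_i\sum_ju_{ij}v_j$. So $uv$ is obtained, by admissible maps, from the product of the $m\times m$ matrix $(u_{ij})$ by the column $(v_j)$.

Applying this to every entry gives the first bound. The second follows in the same way, with left and right exchanged.
\end{proof}

\section{$\G$-invariant decompositions for various $\G$}\label{sec:various}

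\subsection{The group $\BZ_{n+1}\times\BZ_3$}
As in \cite{BILR}, let $\BZ_{n+1}$ act by conjugation by a matrix whose eigenvalues are the $(n+1)$-st roots of unity other than $1$. Let $\BZ_3$ permute $X,Y,Z$ cyclically.

\begin{theorem}\label{thm:cyclic}
For every $\ep>0$ there is a constant $C$ such that, for all $n$,
\[
n^\omega\le\rk_{\BZ_{n+1}\times\BZ_3}(\M n)\le Cn^{\omega+\ep}.
\]
\end{theorem}

\begin{proof}
The lower bound holds for all decompositions. Lemma \ref{lem:cyc} with $N$ trivial gives $s(\BZ_{n+1})\le\sk(n+1)$. By Proposition \ref{prop:dict} and Theorem \ref{thm:skew}, $\M{n+1}$ has a decomposition with $O(n^{\omega+\ep})$ terms that is invariant under the regular representation of $\BZ_{n+1}$. The given $n$-dimensional representation is a summand of the regular one, so we may restrict to it as in \S\ref{sec:inv}. By \eqref{eq:index}, adding $\BZ_3$ costs at most a factor $3$.
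\end{proof}

\subsection{Polycyclic groups}

\begin{theorem}\label{thm:poly}
For every $\ep>0$ there is a constant $C$ with the following property. Let $\G$ have order $n$ and a subnormal series with $\ell$ cyclic factors. For its regular representation,
\[
\rk_\G(\M n)\le C^\ell n^{\omega+\ep}.
\]
\end{theorem}

\begin{proof}
Let the factors have orders $m_1,\dots,m_\ell$. Lemma \ref{lem:cyc} and Theorem \ref{thm:skew} give $s(\G)\le\prod_i\sk(m_i)\le C^\ell n^{\omega-1+\ep}$. Apply Proposition \ref{prop:dict}.
\end{proof}

So $\rk_\G(\M n)=n^{\omega+o(1)}$ whenever $\ell=o(\log n)$. This covers dihedral and metacyclic groups, abelian groups with $o(\log n)$ generators, and unitriangular groups of fixed size over $\BZ/m\BZ$.

\subsection{Arbitrary finite groups}
We use a theorem of Lev \cite{Lev}, which depends on the classification of finite simple groups: a nontrivial finite group $H$ that is not of prime order has a proper subgroup of order at least $|H|^{1/2}$.

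\begin{theorem}\label{thm:all}
For every $\ep>0$ there is a constant $C$ such that every finite group $\G$ of order $n$, in its regular representation, satisfies
\[
\rk_\G(\M n)\le Cn^{(\omega+3)/2+\ep}.
\]
In particular $\rk_\G(\M n)=O(n^{21/8+\ep})$, uniformly in $\G$.
\end{theorem}

\begin{proof}
We may assume that $n>1$ and that $w=\omega+\ep$ is less than $3$. We construct triples $(H,x,y)$, with $H\subset\G$ a nontrivial subgroup and $x,y$ positive integers, such that
\begin{equation}\label{eq:inv}
xy|H|=n,\qquad \max(x/y,\,y/x)\le|H|,\qquad s(\G)\le s(H;x,xy,y).
\end{equation}
Start with $(\G,1,1)$. If $|H|$ is not prime, choose a proper subgroup $H'$ whose index $m$ satisfies $m\le|H'|$. Replace $H$ by $H'$, and multiply the smaller of $x,y$ by $m$. The first condition is preserved, and Lemma \ref{lem:sub} preserves the third. If the old ratio was $\delta\ge1$, the new one is $\max(\delta/m,m/\delta)$. Here $\delta/m\le|H|/m=|H'|$ and $m/\delta\le m\le|H'|$, so the second condition is preserved too.

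The process ends when $|H|$ is a prime $p$. Put $\mu=\min(x,y)$, so that $\mu^2\ge xy/p$ by \eqref{eq:inv}. Cutting matrices into $\mu\times\mu$ blocks gives
\[
\rk(\M{x,xy,y})\le 8(xy)^2\mu^{-3}\,\rk(\M\mu)=O\big((xy)^2(xy/p)^{(w-3)/2}\big).
\]
Also $s(H)\le\sk(p)=O(p^{w-1})$. Therefore
\[
s(\G)\le\rk(\M{x,xy,y})\,s(H)=O\big((xy)^{(w+1)/2}p^{(w+1)/2}\big)=O\big(n^{(w+1)/2}\big).
\]
Apply Proposition \ref{prop:dict}.
\end{proof}

\subsection{Pauli groups}
The exponent $\omega$ is also attained by irreducible groups of order $n^2$. Let $G\cong\BZ_q^2$ be the subgroup of $PGL_q$ generated by the cyclic shift and the matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{q-1})$, where $\zeta=e^{2\pi i/q}$. For $n=q^k$, the \emph{Pauli group} $G^k\subset PGL_n$ acts on $\Mat_n=\Mat_q^{\ot k}$ factor by factor.

\begin{theorem}\label{thm:pauli}
Let $\ep>0$. For all sufficiently large $q$ and all $k\ge1$, with $n=q^k$,
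\[
\rk_{G^k}(\M n)\le q^2\,n^{\omega+\ep}.
\]
\end{theorem}

\begin{proof}
Let $A$ be $\Mat_q$ with the conjugation action of $G$, and let $A_0$ be $\Mat_q$ with the trivial action. For each character $m\in\hat G\cong\BZ_q^2$, some Pauli matrix $u_m\in A$ is a weight vector of weight $m$, and it is invertible. Let $F=\BC^G$ with $(gf)(x)=f(xg)$. The characters form a basis $\theta_m$ of $F$, with $\theta_m$ of weight $m$ and $\theta_m\theta_{m'}=\theta_{m+m'}$. We let $G$ act trivially on $\BC^j$ for integers $j$.

View $A\ot F$ as the algebra of functions $f:G\to A$, with $(gf)(x)=g(f(xg))$. Sending $f$ to the function $x\mapsto x(f(x))$ is an equivariant isomorphism
\begin{equation}\label{eq:iso}
A\ot F\cong A_0\ot F.
\end{equation}

Let $S\subset\hat G$ be progression-free of size $h=q^{2-o(1)}$, for instance the square of a Behrend set. We claim that $A\ot\BC^h\le A\ot F$. Index the $h$ copies of $A$ by $S$, and define
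\[
\alpha\big((a_m)\big)=\sum_{m\in S}u_m^{-1}a_m\ot\theta_m,\qquad
\beta\big((b_m)\big)=\sum_{m\in S}b_mu_m^{-1}\ot\theta_m,
\]
\[
\gamma\Big(\sum_{m'\in\hat G}z_{m'}\ot\theta_{m'}\Big)=(u_mz_{2m}u_m)_{m\in S}.
\]
Comparing weights shows that all three maps are equivariant. For $m\in S$, the coefficient of $\theta_{2m}$ in $\alpha(a)\beta(b)$ is $u_m^{-1}a_mb_mu_m^{-1}$, because $S$ is progression-free. This proves the claim.

Put $\rho=\rk(\M q)$ and $\kappa=\lceil\rho/h\rceil$. For large $q$ we have $\kappa\le q^{\omega-2+\ep}$. Since $A_0\le\BC^\rho$, the claim and \eqref{eq:iso} give
\[
A\ot\BC^h\le F\ot\BC^\rho\le F\ot\BC^\kappa\ot\BC^h.
\]
Apply this to the $k$ tensor factors in turn, reusing $\BC^h$ each time. For the action of $G^k$ we obtain
\[
A^{\ot k}\le A^{\ot k}\ot\BC^h\le F^{\ot k}\ot\BC^{\kappa^kh}.
\]
The last algebra is $\BC^\Omega$, where $\Omega$ consists of $\kappa^kh\le q^2n^{\omega-2+\ep}$ free orbits of size $n^2$. Apply Lemma \ref{lem:omega}.
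\end{proof}

\subsection{The group $\FS_{n+1}$}
Finally we show that some symmetries are expensive. The argument is an elementary relative of the support theorems for symmetric circuits \cite{DW}: a term with a small orbit can involve only a few indices.

\begin{proposition}\label{prop:lower}
Let $E\cong\BZ_2^m$ act linearly on $\BC^n$. Suppose that $\chi_1,\dots,\chi_m$ is a basis of $\hat E$, and that the weight space $U_i$ of each $\chi_i$ has dimension $N$. Then
\[
\rk_E(\M n)\ge\tfrac1{64}\,m(m-1)(m-2)\,\rk(\M N).
\]
\end{proposition}

\begin{proof}
Write $\hat E$ additively, as a vector space over $\BF_2$. For a linear form $a$ on matrices, let $a_{ij}$ be its restriction to the block $\operatorname{Hom}(U_j,U_i)$. The group $E$ acts on this block by the character $\chi_i+\chi_j$.

Fix an invariant decomposition. Say that the orbit of a term $a\ot b\ot c$ \emph{serves} an ordered triple $(i,j,l)$ of distinct indices if $a_{ij}\ot b_{jl}\ot c_{li}\ne0$. The three characters involved add up to zero, so all terms of the orbit have the same restriction to these three blocks. The sum of the orbit therefore restricts to a tensor of rank at most one. The tensor $\M n$ restricts to $\M N$. Hence each of the $m(m-1)(m-2)$ triples is served by at least $\rk(\M N)$ orbits.

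Now suppose that the orbit of $a\ot b\ot c$ has $2^k$ elements, and let $E'$ be the stabilizer of this term. The characters trivial on $E'$ form a subspace $\Lambda\subset\hat E$ of dimension $k$. Since $a$ is an eigenvector of $E'$, the characters $\chi_i+\chi_j$ with $a_{ij}\neq0$ all lie in one coset of $\Lambda$. They span a space of dimension at most $k+1$.

Consider the graph on $\{1,\dots,m\}$ with an edge $\{i,j\}$ whenever $i\ne j$ and $a_{ij}\ne0$. The edges of a forest give linearly independent characters, so a spanning forest has at most $k+1$ edges. Thus the graph has at most $2k+2$ non-isolated vertices. The same holds for $b$. It follows that the orbit serves at most $(2k+2)^3$ triples.

One checks that $(2k+2)^3\le64\cdot2^k$ for $k\le3$, and for $k\ge3$ the left side grows by a factor less than $2$ at each step. So every orbit serves at most $64$ triples per term, and the bound follows.
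\end{proof}

\begin{corollary}\label{cor:sym}
Let $\FS_{n+1}$ act on $\BC^n$ by its standard representation, with $n\ge4$. Then
\[
(n-4)^3/512\le\rk_{\FS_{n+1}}(\M n)\le(n+1)^3.
\]
\end{corollary}

\begin{proof}
Let $E$ be generated by the $m=\lfloor(n+1)/2\rfloor$ transpositions $(2i-1,2i)$. The vectors $e_{2i-1}-e_{2i}$ span the weight spaces of a basis of $\hat E$. Proposition \ref{prop:lower} applies with $N=1$, and $m\ge n/2$. For the upper bound, restrict the standard decomposition of $\M{n+1}$ as in \S\ref{sec:inv}.
\end{proof}

By \eqref{eq:index}, half of this lower bound holds for the alternating group.

\begin{remark}
Every exponent between $\omega$ and $3$ occurs. Let $E$ act on $\BC^m\ot\BC^N$ by sign changes on the first factor. Decomposing each of the $m^3$ block products separately gives an invariant decomposition with $m^3\rk(\M N)$ terms. For $m\ge3$, Proposition \ref{prop:lower} shows that this is optimal up to an absolute constant. With $n=mN$ and $m=n^{\delta+o(1)}$, the exponent is $\omega+(3-\omega)\delta$.
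\end{remark}

Theorems \ref{thm:poly} and \ref{thm:all} leave a gap for groups that have no short series with cyclic factors.

\begin{question}
Is $\rk_\G(\M n)=n^{\omega+o(1)}$ for all finite groups $\G$ of order $n$ in their regular representations? We do not know this even for $\G=\BZ_2^k$.
\end{question}

\end{document}
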